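\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\P{\mathbb P}\def\E{\mathbb E}\def\1{\mathbf 1}
\def\F{\mathcal F}\def\sE{\mathcal E}\def\sC{\mathcal C}\def\sU{\mathcal U}
\def\eps{\varepsilon}\def\vp{\varphi}

\begin{document}
\title[Occupation times of reversible walks and martingales]{Laws of the iterated logarithm for occupation times of reversible walks and stationary martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ciesielski--Taylor law of the iterated logarithm at infinity, with the Brownian constant, for every stationary ergodic reversible walk and every stationary ergodic martingale in $\R^d$, $d\ge3$, that has square integrable increments and non-degenerate asymptotic covariance. More precisely, the limit points of the rescaled total occupation measure form the unit ball of the limiting Dirichlet form. The corresponding law for truncated occupation measures holds in all dimensions. For reversible walks we also obtain the Dvoretzky--Erd\H os lower bound on the rate of escape, with the optimal exponent. No heat kernel estimate, ellipticity or mixing is assumed. The results cover all ergodic nearest neighbor random conductance models with finite mean and non-degenerate diffusivity, including dependent percolation models.
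\end{abstract}
\maketitle

\section{Introduction}

The law of the iterated logarithm (LIL) for occupation times measures how long a path stays in a ball at its most exceptional scales. Write $\sU(O,t)$ for the time spent in a set $O$ up to time $t$, and $j_d$ for the first positive zero of $J_{d/2-2}$. For Brownian motion in $\R^d$, $d\ge3$, Ciesielski and Taylor \cite{CT} proved that
\begin{equation}\label{e:CT}
\limsup \frac{\sU(B(0,r),\infty)}{r^2\log|\log r|}=\frac{2}{j_d^2}\qquad\text{a.s.}
\end{equation}
as $r\to0$. Donsker and Varadhan \cite{DV77,DV80} obtained the law as $r\to\infty$ from a functional LIL for occupation measures. Jain \cite{Ja} extended the functional law for truncated occupation measures to sums of i.i.d.\ variables.

Cho, Kim and Lee \cite{CKL} looked for minimal assumptions under which such laws hold for Markov processes, with random conductance models as a main example. At infinity they assume a near diagonal lower bound for Dirichlet heat kernels, uniformly over balls far from the origin. For total occupation times they also assume a near diagonal upper bound. Their limits are positive and finite, but are not identified. Other LILs and rates of escape for random conductance models \cite{KN,Na} also rest on heat kernel estimates. In random media these estimates are much stronger than the central limit theorem. The latter holds for all ergodic conductances with finite mean \cite{KV,DFGW}, whereas the near diagonal upper bound can fail even for bounded i.i.d.\ conductances \cite{BBHK}.

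The aim of this paper is to show that, under Brownian scaling, \emph{the hypotheses of the central limit theorem already suffice}. If a stationary ergodic walk is reversible or is a martingale, has square integrable increments, and has the identity as asymptotic covariance, then \eqref{e:CT} holds as $r\to\infty$. We prove this in functional form, for total and for truncated occupation times. See Theorems \ref{t:main} and \ref{t:BA} and Corollary \ref{c:CT}. For reversible walks we also bound the rate of escape; see Theorem \ref{t:escape}. We do not treat small times, or the non-Brownian scalings allowed in \cite{CKL}.

A central limit theorem does not see events of probability $1/\log r$, nor returns to a ball of radius $r$ at times much larger than $r^2$. Both matter in \eqref{e:CT}. Indeed, without stationarity a uniformly elliptic martingale in $\R^3$ can be recurrent \cite{PPS}. We split time into good times, from which the rescaled walk is uniformly close to Brownian motion, and a remainder of small density. A multi-scale argument shows that late returns at good times are unlikely (Lemma \ref{l:hit}). A covering argument along the path shows that the remainder is negligible at all large scales simultaneously, even up to time infinity (Lemma \ref{l:cover}). For the lower bound we steer the walk by feedback, which corrects the displacement accumulated during the remainder.

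The use of Feynman--Kac bounds on time blocks goes back to \cite{DV77,Ja}, and the covering argument is modeled on the density theorem of Rogers and Taylor \cite{RT}. For reversible walks we combine the resolvent method of \cite{KV} with the forward-backward decomposition of \cite{LZ}. We put a weight in the resolvent. This amounts to a time change, a device used in another way in \cite{BM}. The quenched invariance principle is one of the ingredients. The versions in \cite{ADS,BS} need additional moments, so Section \ref{s:rev} includes a proof.

\medskip
\noindent\textbf{Notations}: $B_R$ is the closed Euclidean ball of radius $R$ centered at $0$, and $\nu(V)=\int V d\nu$. We set $\psi(r)=r^2\log\log r$. The constants $c,C$ may change from line to line.

\section{Settings and Main results}

\subsection{Settings}
Let $(\Omega,\F,\P)$ be a standard probability space with an invertible, measure preserving, ergodic map $\theta$. Let $\F_n=\theta^{-n}\F_0$, $n\in\Z$, be an increasing family of $\sigma$-fields, and let $\P_0$ be a regular version of $\P(\,\cdot\,|\F_0)$.

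A \emph{stationary walk} is a measurable $\R^d$-valued process $(X_t)_{t\ge0}$ with locally bounded paths such that $X_0=0$, $X_1$ is $\F_1$-measurable, and $X_{n+t}-X_n=X_t\circ\theta^n$ for $n\in\N$, $t\ge0$. Discrete time is included by setting $X_t=X_{\lfloor t\rfloor}$. We put $X_{-n}=-X_n\circ\theta^{-n}$. For $\Gamma\in\F$, an integer $n$ is called a \emph{$\Gamma$-time} if $\theta^n\omega\in\Gamma$.

\medskip
\noindent\textbf{Assumption A.}

(A1) For a.e.\ $\omega$, the law of $(X_{\lfloor r^2t\rfloor}/r)_{t\ge0}$ under $\P_0$ converges weakly, as $r\to\infty$, to that of a Brownian motion $W$ with a deterministic positive definite covariance $\Sigma$.

(A2) There are $p>2$, constants $C_k$, and events $G_k\in\F_0$ increasing to $\Omega$ a.s., such that a.s.\ on $G_k$,
\[
\P_0\big(|X_n|\ge\lambda\sqrt m\text{ for some $G_k$-time } n\in[0,m]\big)\le C_k\lambda^{-p}\qquad\text{for all } m\in\N,\ \lambda>0 .
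\]

\medskip
For the second assumption, let $Y_n=Y_0\circ\theta^n$ be an adapted chain in a standard Borel space, reversible and Markov with respect to $(\F_n)$. Denote its law by $\pi$ and its transition operator by $Q$. Write $\nabla g(x,y)=g(y)-g(x)$. Let $\mathcal G$ be the closure of $\{\nabla g:g\in L^2(\pi)\}$ in $L^2$ of the law of $(Y_0,Y_1)$.

\medskip
\noindent\textbf{Assumption B.} $X_1=D+\zeta(Y_0,Y_1)$, where the coordinates of $\zeta$ lie in $\mathcal G$, $D\in L^2$, $\E[D|\F_0]=0$, and $\Sigma:=\E[DD^{\mathsf T}]$ is positive definite.

\medskip
In this case $\Sigma=\lim n^{-1}\E[X_nX_n^{\mathsf T}]$; see Lemma \ref{l:LZ}. Martingales are the case $\zeta=0$. The other main case is the setting of \cite{DFGW}.

\begin{defn}
$X$ is a \emph{reversible walk} if $X_1\in L^2$, $\F_0=\sigma(Y_n,X_n:n\le0)$, the conditional law of $(Y_1,X_1)$ given $\F_0$ depends only on $Y_0$, and $(Y_0,Y_1,X_1)$ has the same law as $(Y_1,Y_0,-X_1)$. It is \emph{non-degenerate} if $\lim n^{-1}\E[X_nX_n^{\mathsf T}]$ is positive definite.
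\end{defn}

\begin{remark}\label{r:rev}
A non-degenerate reversible walk satisfies Assumption B. Indeed, let $\zeta$ be the orthogonal projection of $X_1$ on $\mathcal G$, and $D=X_1-\zeta(Y_0,Y_1)$. Orthogonality gives $\E[Dg(Y_1)]=\E[Dg(Y_0)]$, and time reversal gives $\E[Dg(Y_1)]=-\E[Dg(Y_0)]$. Hence $\E[D|\F_0]=\E[D|Y_0]=0$.
\end{remark}

\subsection{Main results}
Throughout, $\kappa\in(0,\infty]$, and $\kappa=\infty$ is allowed only if $d\ge3$. Define
\[
\nu_r=\frac1{\psi(r)}\int_0^{\kappa\psi(r)}\delta_{X_t/r}\,dt,\qquad \sE(\vp)=\frac12\int_{\R^d}\langle\nabla\vp,\Sigma\nabla\vp\rangle\,dx,
\]
and
\[
\sC_\kappa=\Big\{\vp^2dx:\ \int\vp^2dx\le\kappa,\ \ \sE(\vp)\le1\Big\}.
\]
Here $\vp\in H^1(\R^d)$ if $\kappa<\infty$. If $\kappa=\infty$, then $\vp\in L^{2d/(d-2)}$ and $\nabla\vp\in L^2$.

\begin{thm}\label{t:main}
Suppose that Assumption A holds. Then almost surely $(\nu_r)$ is vaguely relatively compact as $r\to\infty$, and its set of limit points is $\sC_\kappa$.
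\end{thm}

\begin{thm}\label{t:BA}
Assumption B implies Assumption A, with the same $\Sigma$ and with any $p>2$.
\end{thm}

All measures in $\sC_\kappa$ are absolutely continuous, so we obtain the following.

\begin{cor}\label{c:CT}
Suppose that Assumption A or B holds. For every bounded Borel set $O$ whose boundary has Lebesgue measure zero,
\[
\limsup_{r\to\infty}\frac{\sU(rO,\kappa r^2\log\log r)}{r^2\log\log r}=\max_{\nu\in\sC_\kappa}\nu(O)\qquad\text{a.s.}
\]
In particular, if $d\ge3$ and $\Sigma=\sigma^2I$, then
\[
\limsup_{r\to\infty}\frac{\sU(B_r,\infty)}{r^2\log\log r}=\frac{2}{\sigma^2j_d^2}\qquad\text{a.s.}
\]
\end{cor}

The last constant is $1/\lambda$, where $\lambda$ is the first eigenvalue of $-\frac{\sigma^2}2\Delta\vp=\lambda\1_{B_1}\vp$. Matching the radial solutions at $|x|=1$ gives $J_{d/2-2}(\sqrt{2\lambda}/\sigma)=0$. Up to the normalization of time, the function $\kappa\mapsto\kappa^{-1}\max_{\sC_\kappa}\nu(B_1)$ is the function $f_\infty$ of \cite{CKL}.

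\begin{thm}\label{t:escape}
Let $X$ be a non-degenerate reversible walk in $\R^d$, $d\ge3$. For every $a>1/(d-2)$,
\[
\lim_{n\to\infty}\frac{(\log n)^a\,|X_n|}{\sqrt n}=\infty\qquad\text{a.s.}
\]
\end{thm}

For simple random walk this fails when $a=1/(d-2)$; see \cite{DE}.

\section{Preliminary}

In this section and the next we suppose that Assumption A holds. In the estimates we take $r^2$, $R$ and $T$ to be integers.

Two facts are used repeatedly. First, a bound under $\P_0$ that holds on $\Gamma\in\F_0$ also holds for the shifted walk, conditionally on $\F_\tau$, whenever the stopping time $\tau$ is a $\Gamma$-time. Deterministic parameters in the bound may then be replaced by $\F_\tau$-measurable ones. Second, by Egorov's theorem the convergence in (A1) of a given quantity is uniform on an event of $\F_0$ of probability as close to $1$ as we wish.

For $V\in C_c(\R^d)$ put
\[
\Lambda(V)=\sup\Big\{\int V\vp^2dx-\sE(\vp):\|\vp\|_2=1\Big\}\ge0 .
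\]
We use three classical results on Brownian motion. For the first two see \cite{Si80} and \cite[Section B.5]{Si82}. The third is the Donsker--Varadhan lower bound \cite{DV75,DV77}.

\smallskip
(W1) $T^{-1}\log\sup_x\E\exp\int_0^TV(x+W_s)ds\to\Lambda(V)$ as $T\to\infty$.

(W2) If $d\ge3$ and $\Lambda(qV)=0$ for some $q>1$, then $\sup_{x,T}\E\exp\int_0^TV(x+W_s)ds<\infty$.

(W3) Let $\vp\in C_c^\infty$ with $\|\vp\|_2=1$, let $\mathcal O$ be a weak neighborhood of $\vp^2dx$, and let $R$ be large. Uniformly in $|x|\le1$, with probability at least $e^{-T\sE(\vp)-o(T)}$ the path $x+W$ stays in $B_R$ up to time $T$ and $T^{-1}\int_0^T\delta_{x+W_s}ds\in\mathcal O$.

\smallskip
If $\kappa<\infty$, let $h(V)=\kappa\Lambda(V)$. If $\kappa=\infty$, let $h(V)=0$ when $\Lambda(qV)=0$ for some $q>1$, and $h(V)=\infty$ otherwise. By the Nash and Sobolev inequalities,
\begin{equation}\label{e:small}
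h(aV)=o(a)\qquad\text{as } a\downarrow0 .
\end{equation}

We first bound the probability of a late return. No regularity is required at time $0$.

\begin{lem}\label{l:hit}
Let $d\ge3$, $0<\gamma<(p\wedge d)/2-1$ and $\eps>0$. There are $\Gamma\in\F_0$ with $\P(\Gamma)>1-\eps$ and constants $C,r_0$ such that a.s., for $r\ge r_0$, $N\ge r^2$ and $z\in\R^d$,
\begin{equation}\label{e:hit}
\P_0\big(|X_n-z|\le r\text{ for some $\Gamma$-time }n\in[N,N+r^2]\big)\le C(r^2/N)^{1+\gamma}.
\end{equation}
Consequently, $\P_0(|X_n-z|\le r\text{ for some $\Gamma$-time }n\ge Tr^2)\le CT^{-\gamma}$.
\end{lem}

\begin{proof}
Fix $q$ with $1+\gamma<q<(p\wedge d)/2$, and $k$ with $\P(G_k^c)<\eps/18$. Let
\[
\Phi_s(x)=s^{-1-\gamma}(1+|x|^2/s)^{-q}.
\]
We claim that there are integers $b\ge4$ and $s_0$, and $G\in\F_0$ with $G\subset G_k$ and $\P(G^c)<\eps/9$, such that on $G$,
\begin{equation}\label{e:step}
\E_0\big[\Phi_s(x+X_n)\,\1_{G_k}\circ\theta^n\big]\le\tfrac12\Phi_{bs}(x)\qquad\text{for } s\ge s_0,\ \ bs/2\le n\le2bs,\ \ x\in\R^d .
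\end{equation}
With $y=x/\sqrt{bs}$ and $Z=X_n/\sqrt{bs}$, we have
\[
\Phi_s(x+X_n)/\Phi_{bs}(x)=b^{1+\gamma}(1+|y|^2)^q(1+b|y+Z|^2)^{-q}.
\]
If $Z$ is replaced by $W_t$ with $t\in[1/2,2]$, the mean of this ratio is at most $c_1b^{1+\gamma-q}$, because $2q<d$. Choose $b$ with $(c_1\vee8^q)b^{1+\gamma-q}\le1/4$.

For $|y|\ge A\ge1$, the ratio is at most $8^qb^{1+\gamma-q}$ when $|Z|\le|y|/2$. By (A2), the event $\{|Z|>|y|/2\}$ contributes at most $Cb^{1+\gamma}A^{2q-p}$, which is at most $1/4$ for large $A$. For $|y|\le A$, the convergence in (A1) is uniform in $y$ and $t=n/(bs)$. Egorov's theorem now gives \eqref{e:step}.

Let $\Gamma$ be the part of $G$ on which, for every $m\ge1$, at most $m/8$ of the times $-m,\dots,-1$ are not $G$-times. Then $\Gamma\in\F_0$, and $\P(\Gamma^c)\le9\P(G^c)<\eps$ by the maximal ergodic theorem.

Let $r^2\ge s_0$, $s_j=b^jr^2$, and $2s_J\le N<2s_{J+1}$. We may assume $J\ge1$. For $1\le j\le J$ let $I_j=[N-2s_j,N-s_j)$. If $n\in[N,N+r^2]$ is a $\Gamma$-time, then $I_j\subset[n-3s_j,n)$, so at least half of the times in $I_j$ are $G$-times. Averaging over $(t_j)\in\prod I_j$, we bound the left side of \eqref{e:hit} by
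\[
2^J\max_{(t_j)}\P_0\big(t_1,\dots,t_J\text{ are $G$-times, and }|X_n-z|\le r\text{ for some $G_k$-time }n\in[N,N+r^2]\big).
\]
Condition on $\F_{t_1}$. By (A2), the last requirement has conditional probability at most $Cs_1^{1+\gamma}\Phi_{s_1}(X_{t_1}-z)$. Since $s_j/2\le t_{j-1}-t_j\le2s_j$, we may apply \eqref{e:step} successively at $t_2,\dots,t_J$. As $\Phi_{s_J}\le s_J^{-1-\gamma}$, we obtain the bound $2C(s_1/s_J)^{1+\gamma}$. This proves \eqref{e:hit}. Summing over $N=ir^2$, $i\ge T$, gives the last assertion.
\end{proof}

The next lemma gives the sharp exponential moment at good times.

\begin{lem}\label{l:exp}
Let $V\in C_c(\R^d)$ be supported in $B_R$, with $h(V)<\infty$, and let $\delta,\eps>0$. There are $\Gamma\in\F_0$ with $\P(\Gamma)>1-\eps$ and constants $C,r_0$ with the following property. For $r\ge r_0$ and every finite stopping time $\sigma$, there is a random set $\mathcal T$ of integers in $[\sigma,\kappa\psi(r))$ that contains all $\Gamma$-times $n$ in this interval with $|X_n|\le Rr$, and
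\[
\E\Big[\exp\Big(r^{-2}\sum_{n\in\mathcal T}V(X_n/r)\Big)\,\Big|\,\F_\sigma\Big]\le C(\log r)^{h(V)+\delta}.
\]
\end{lem}

\begin{proof}
Let $T$ and $\Gamma$ be chosen below, and put $m=Tr^2$. Let $\tau_0$ be the first $\Gamma$-time $n\ge\sigma$ with $|X_n|\le Rr$, and let $\tau_{i+1}$ be the first such time $n\ge\tau_i+m$. Put
\[
H_i=r^{-2}\sum_{\tau_i\le n<\tau_i+m}V(X_n/r).
\]
Let $\mathcal T$ be the union of the blocks $[\tau_i,\tau_i+m)$, cut at $\kappa\psi(r)$. The cut affects at most one block, and costs a factor at most $e^{T\|V\|_\infty}$.

Suppose $\kappa<\infty$. By (W1), (A1) and Egorov's theorem, we can choose $T$ and then $\Gamma$ so that $\E[e^{H_i}|\F_{\tau_i}]\le e^{T(\Lambda(V)+\delta/\kappa)}$ on $\{\tau_i<\infty\}$, for large $r$. This bound is at least $1$, and at most $1+\kappa T^{-1}\log\log r$ blocks start before $\kappa\psi(r)$. Successive conditioning gives the result.

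Suppose $\kappa=\infty$. Take $q>1$ with $\Lambda(q^2V)=0$, and let $c_1$ be the supremum in (W2) for $qV$. Let $\Gamma_1$ be given by Lemma \ref{l:hit} with $\eps/2$. For every $\Gamma\subset\Gamma_1$,
\[
\P(\tau_{i+1}<\infty\,|\,\F_{\tau_i})\le \rho:=C(R^2/T)^{\gamma}.
\]
Choose $T$ so large that $\rho<1$ and $(2c_1)^{1/q}\rho^{1-1/q}\le1/2$. Then choose $\Gamma\subset\Gamma_1$ so that $\E[e^{qH_i}|\F_{\tau_i}]\le2c_1$ for large $r$. The number of blocks is a.s.\ finite, and H\"older's inequality gives $\E[e^{H_i};\tau_{i+1}<\infty\,|\,\F_{\tau_i}]\le1/2$. Decomposing according to the number of blocks,
\[
\E\big[e^{\sum_iH_i}\,\big|\,\F_\sigma\big]\le1+(2c_1)^{1/q}\sum_{i\ge0}2^{-i}.\qedhere
\]
\end{proof}

Apply Lemma \ref{l:exp} to $aV$, with $V\ge\1_{B_R}$ and $a$ small, and use \eqref{e:small}. For all $R,\delta,\eps$, we obtain $\Gamma'\in\F_0$ with $\P(\Gamma')>1-\eps$, and $c>0$, such that for large $r$ and all finite stopping times $\sigma$,
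\begin{equation}\label{e:after}
\P\big(\#\{\Gamma'\text{-times }n\in[\sigma,\kappa\psi(r)):|X_n|\le Rr\}>\delta\psi(r)\,\big|\,\F_\sigma\big)\le C(\log r)^{-c}.
\end{equation}

We now control the remaining times. For $\Xi\in\F$, let $\nu_r^\Xi$ be defined as $\nu_r$, with the integral restricted to those $t$ for which $\lfloor t\rfloor$ is a $\Xi$-time.

\begin{lem}\label{l:cover}
There is $C$ such that for all $\Xi\in\F$, $R\ge1$ and $a>0$,
\[
\P\Big(\limsup_{r\to\infty}\nu_r^\Xi(B_R)>a\Big)\le CR^2\,\P(\Xi)/a .
\]
In particular, $\limsup_r\nu_r(B_R)<\infty$ a.s.
\end{lem}

\begin{proof}
If $\kappa<\infty$, this follows from the ergodic theorem. Let $\kappa=\infty$. By scaling we may take $R=1$.

Fix $V\ge0$ with $h(V)=0$ and $V\ge a_0>0$ on $B_1$. Given $\eps>0$, take $\Gamma$ from Lemma \ref{l:exp} with $\delta=1$, and use $\sigma=0$. Let $Z(r)$ be the number of $\Gamma$-times $n\ge0$ with $|X_n|\le r$. Then $\P(a_0Z(r)>3\psi(r))\le C(\log r)^{-2}$. The Borel--Cantelli lemma along $r=2^j$ gives $\limsup Z(r)/\psi(r)\le12/a_0$ a.s. The constant $12/a_0$ does not depend on $\eps$. For $r_1$ large, the event
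\[
\Gamma^*=\Gamma\cap\{Z(r)\le13\psi(r)/a_0\text{ for all }r\ge r_1\}
\]
has probability greater than $1-2\eps$.

Let $E_N$ be the event that, for some $r\ge r_1$, the set of $t\in[0,N]$ such that $\lfloor t\rfloor$ is a $\Xi$-time and $|X_t|\le r$ has measure greater than $a\psi(r)$. Consider the $(E_N\cap\Gamma^*)$-times $n\in[0,H)$. To each of them attach a ball centered at $X_n$ whose radius is as in the definition of $E_N$. By Vitali's lemma there is a disjoint subfamily, with radii $\rho_i$, whose threefold enlargements cover all these points $X_n$.

Among the times covered by the $i$th enlarged ball, take the earliest. It is a $\Gamma^*$-time, and the others are later $\Gamma$-times at which the walk is within distance $6\rho_i$ of its position then. So there are at most $13\psi(6\rho_i)/a_0\le C\psi(\rho_i)$ of them. The selected balls are disjoint, so
\[
a\sum_i\psi(\rho_i)\le\#\{\Xi\text{-times in }[0,H+N)\}.
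\]
Taking expectations, $H\,\P(E_N\cap\Gamma^*)\le C(H+N)\P(\Xi)/a$. Let $H\to\infty$ and then $N\to\infty$. The probability in the statement is at most $C\P(\Xi)/a+2\eps$, and $\eps$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first reduce to discrete time. Let $\hat\nu_r$ be the measure associated with $X_{\lfloor t\rfloor}$, and let $\Xi=\{\sup_{t<1}|X_t|>k\}$. For $V\in C_c(\R^d)$ supported in $B_R$, as $r\to\infty$,
\[
|\nu_r(V)-\hat\nu_r(V)|\le o(1)\,\hat\nu_r(B_{R+1})+\|V\|_\infty\big(\nu_r^\Xi(B_R)+\hat\nu_r^\Xi(B_R)\big).
\]
Letting $k\to\infty$ in Lemma \ref{l:cover}, we see that the left side tends to $0$ a.s. So we may assume $X_t=X_{\lfloor t\rfloor}$. Relative compactness also follows from Lemma \ref{l:cover}.

\begin{lem}\label{l:upper}
Almost surely, every limit point of $(\nu_r)$ belongs to $\sC_\kappa$.
\end{lem}

\begin{proof}
Let $V$ be supported in $B_R$ with $h(V)<\infty$. Let $\rho>1$ and $r_j^2=\lceil\rho^{2j}\rceil$. Take $\Gamma$ and $\mathcal T$ from Lemma \ref{l:exp}, with $\sigma=0$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ for $r=r_j$ and large $j$,
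\[
\psi(r)^{-1}\sum_{n\in\mathcal T}V(X_n/r)\le1+h(V)+2\delta .
\]
The left side differs from $\nu_r(V)$ by at most $\|V\|_\infty\nu_r^{\Gamma^c}(B_R)+o(1)$. Letting $\eps\to0$ in Lemma \ref{l:cover}, and then $\delta\to0$, we get $\limsup_j\nu_{r_j}(V)\le1+h(V)$ a.s.

For $r_j\le r\le r_{j+1}$ and large $j$, uniform continuity of $V$ gives
\[
|\nu_r(V)-\nu_{r_j}(V)|\le\eta(\rho)\big(1+\nu_{r_j}(B_{2R})\big),
\]
where $\eta(\rho)\to0$ as $\rho\downarrow1$. Hence the same bound holds as $r\to\infty$. Applying it to $V/a$, we find that for every $V\in C_c(\R^d)$,
\begin{equation}\label{e:support}
\limsup_{r\to\infty}\nu_r(V)\le\inf_{a>0}a\big(1+h(V/a)\big)\le\max_{\nu\in\sC_\kappa}\nu(V)\qquad\text{a.s.}
\end{equation}
Let us justify the second inequality. If $\kappa=\infty$, then $h(V/a)=0$ whenever $a$ exceeds the maximum. If $\kappa<\infty$, then
\[
a\,h(V/a)=\sup\Big\{\int V\vp^2dx-a\sE(\vp):\int\vp^2dx\le\kappa\Big\}.
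\]
Since $f\mapsto\sE(\sqrt f)$ is convex, the inequality is Lagrange duality for the constraint $\sE\le1$, which $f=0$ satisfies strictly.

The set $\sC_\kappa$ is convex, and it is vaguely compact by Rellich's theorem. Use \eqref{e:support} for a countable dense family of functions $V$ and apply the Hahn--Banach theorem.
\end{proof}

\begin{lem}\label{l:lower}
Let $\vp\in C_c^\infty$, $\|\vp\|_2=1$, $\mu=\vp^2dx$ and $I=\sE(\vp)$. If $0<\alpha<\kappa$ and $\alpha I<1$, then a.s.\ $\alpha\mu$ is a limit point of $(\nu_r)$.
\end{lem}

\begin{proof}
Fix finitely many continuous functions $V_l$ supported in $B_R$ with $|V_l|\le1$. Fix $\delta\in(0,1)$ with $\alpha(I+\delta)(1+\delta)<1$.

\emph{Step 1: one block.} For $v>0$ let $y(x)=(|x|-vT)_+\,x/|x|$, with $y(0)=0$. Consider the event that $|x+W_s-y(x)|<1$ for all $s\in[T-1,T]$ and, in case $|x|\le vT$,
\[
\max_l\Big|\frac1T\int_0^{T-1}V_l(x+W_s)ds-\mu(V_l)\Big|<\delta .
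\]
If $v\in(0,1)$ is small enough, this event has probability at least $4e^{-T(I+\delta)}$ for all $x$ and all large $T$. For $|x|>vT$ this is a Gaussian estimate. For $|x|\le vT$, reach $B_1$ in time $\delta T/8$, which has probability at least $e^{-Cv^2T/\delta-o(T)}$. Then use (W3), and return to $B_1$ at bounded cost.

Take $\eps\le v\delta/10$ with $(1+3\eps)\alpha<\kappa$, and $k$ with $\P(G_k^c)<\eps/2$. Apply (A2) with $m=2^ir^2$ and sum over $i\ge0$. This gives $A$ such that on $G_k$, for all $r$,
\begin{equation}\label{e:wait}
\P_0\big(|X_n|/r\le A+n/r^2\text{ for all $G_k$-times }n\ge0\big)\ge1/2 .
\end{equation}
Now fix a large $T\ge3(A+2)/(v\delta)$ and put $m=Tr^2$. Let $\mathcal A_r(x)$ be the event that both of the following hold:

\smallskip
(a) if $|x|\le vT$, then $\max_l|m^{-1}\sum_{n<m}V_l(x+X_n/r)-\mu(V_l)|\le2\delta$;

(b) $|x+X_n/r|\le(|x|-vT)_++A+2+(n-m)/r^2$ for all $G_k$-times $n\ge m$.

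\smallskip
Let $\sigma$ be the first $G_k$-time $n\ge m-r^2$. By the ergodic theorem, $\P_0(\sigma\le m)\to1$ a.s. The Brownian events above form two jointly open families with compact parameter sets: the parameter is $x$ if $|x|\le vT$, and $y(x)-x$ otherwise. So (A1) applies to them uniformly in $x$. On $\{\sigma\le m\}$, such an event for the rescaled walk implies (a) and $|x+X_\sigma/r-y(x)|<1$, through conditions on the walk up to time $\sigma$ only. Applying \eqref{e:wait} at $\sigma$, we get
\[
\liminf_{r\to\infty}\inf_x\P_0(\mathcal A_r(x))\ge2e^{-T(I+\delta)}\qquad\text{a.s.}
\]
Hence there is $\Gamma\in\F_0$ with $\Gamma\subset G_k$ and $\P(\Gamma^c)<\eps$, on which
\begin{equation}\label{e:block}
\P_0(\mathcal A_r(x))\ge e^{-T(I+\delta)}\qquad\text{for all }x\text{ and all }r\ge r_0 .
\end{equation}

\emph{Step 2: infinitely many successes.} Let $r_j^2=\lceil\exp(2j^{1+\delta})\rceil$ and $s_j=\lfloor r_j^2/j^2\rfloor$. For a given large $j$, write $r=r_j$, $L=\log\log r$ and $J=\lfloor\alpha L/T\rfloor$. Let $\tau_0$ be the first $\Gamma$-time $n\ge s_j$, and let $\tau_{i+1}$ be the first $\Gamma$-time $n\ge\tau_i+m$. Put
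\[
x_i=X_{\tau_i}/r,\qquad w_i=(\tau_{i+1}-\tau_i-m)/r^2 .
\]
Let $A_i\in\F_{\tau_{i+1}}$ be the event that (a) holds for the walk shifted by $\tau_i$, with $x=x_i$, and that
\begin{equation}\label{e:drift}
|x_{i+1}|\le(|x_i|-vT)_++A+2+w_i .
\end{equation}
By \eqref{e:block}, $\P(A_i|\F_{\tau_i})\ge e^{-T(I+\delta)}$. The event $S_j=\bigcap_{i<J}(A_i\cup\{\tau_{i+1}>s_{j+1}\})$ belongs to $\F_{s_{j+1}}$, and for large $j$,
\[
p_j:=\P(S_j|\F_{s_j})\ge(\log r_j)^{-\alpha(I+\delta)}\ge1/j .
\]
Take $\Gamma'$ as in \eqref{e:after}. Let $F_j$ be the event that $\tau_J\le s_{j+1}$ and that the event in \eqref{e:after} occurs with $\sigma=\tau_J$.

The variables $Z_j=\1_{S_j}/(jp_j)$ lie in $[0,1]$ and satisfy $\E[Z_j|\F_{s_j}]=1/j$. Hence $\sum Z_j=\infty$ a.s., by L\'evy's extension of the Borel--Cantelli lemma. Since $S_j\cap\{\tau_J\le s_{j+1}\}\in\F_{\tau_J}$, \eqref{e:after} gives $\E[Z_j\1_{F_j}]\le Cj^{-1-c}$. Therefore $S_j\setminus F_j$ occurs infinitely often, a.s.

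\emph{Step 3: the occupation measure at a success.} By the ergodic theorem, a.s.\ for large $j$ we have $\tau_0\le2s_j$, and at most $2\eps\tau_J$ times in $[0,\tau_J)$ are not $\Gamma$-times. The gaps between blocks contain no $\Gamma$-time. Hence $\tau_J\le2s_j+\alpha\psi(r)+2\eps\tau_J$, and so
\[
\tau_J\le(1+3\eps)\alpha\psi(r)\le s_{j+1},\qquad\sum_{i<J}w_i\le3\eps\alpha L .
\]
In particular, $S_j$ then implies $A_i$ for all $i<J$. Moreover, a.s.\ on $G_k$ we have $|x_0|\le1$ for large $j$, by (A2) with $\lambda=j/\sqrt2$ and the Borel--Cantelli lemma.

Let $n_0$ be the number of $i<J$ with $|x_i|>vT$. On $S_j$, summing \eqref{e:drift} gives
\[
n_0vT\le1+J(A+2)+3\eps\alpha L .
\]
By the choice of $T$ and $\eps$, $n_0m\le\delta\alpha\psi(r)$ for large $j$. All the other blocks satisfy the inequality in (a). Therefore
\[
\max_l\Big|\frac1{\psi(r)}\sum_{n<\tau_J}V_l(X_n/r)-\alpha\mu(V_l)\Big|\le6\alpha\delta .
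\]
Outside $F_j$, the $\Gamma'$-times in $[\tau_J,\kappa\psi(r))$ add at most $\delta$. By Lemma \ref{l:cover}, the other times in this interval add at most $2\delta$ for large $j$, except on an event of probability at most $CR^2\eps/\delta$. Thus, with probability at least $1-\eps-CR^2\eps/\delta$,
\[
\liminf_{r\to\infty}\max_l|\nu_r(V_l)-\alpha\mu(V_l)|\le(6\alpha+3)\delta .
\]
Let $\eps\to0$ and then $\delta\to0$, and let the $V_l$ run through a countable dense family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Countably many of the measures $\alpha\mu$ in Lemma \ref{l:lower} are dense in $\sC_\kappa$, and the set of limit points is closed. Combine this with Lemma \ref{l:upper}.
\end{proof}

\section{Proofs of Theorems \ref{t:BA} and \ref{t:escape}}\label{s:rev}

For a function $\alpha(x,y)$, write $\bar\alpha(x)=\E[\alpha(Y_0,Y_1)|Y_0=x]$ and $\|\alpha\|^2=\E[\alpha(Y_0,Y_1)^2]$. Call $\alpha$ antisymmetric if $\alpha(y,x)=-\alpha(x,y)$. The first lemma is the decomposition of \cite{LZ}.

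\begin{lem}\label{l:LZ}
If $\alpha\in L^2$ is antisymmetric, then
\[
\E\max_{n\le m}\Big|\sum_{k=1}^n\alpha(Y_{k-1},Y_k)\Big|^2+\E\max_{n\le m}\Big|\sum_{k=1}^n\bar\alpha(Y_{k-1})\Big|^2\le Cm\|\alpha\|^2 .
\]
\end{lem}

\begin{proof}
Twice the first sum equals
\begin{equation}\label{e:LZ}
\sum_{k=1}^n\big(\alpha(Y_{k-1},Y_k)-\bar\alpha(Y_{k-1})\big)-\sum_{k=1}^n\big(\alpha(Y_k,Y_{k-1})-\bar\alpha(Y_k)\big)+\bar\alpha(Y_0)-\bar\alpha(Y_n).
\end{equation}
These are sums of forward and of backward martingale differences, so Doob's inequality applies. Also $\E\max_{n\le m}\bar\alpha(Y_n)^2\le(m+1)\|\alpha\|^2$. The two sums in the statement differ by a martingale.
\end{proof}

Approximating $\zeta\in\mathcal G$ by gradients, we see that $\sum_{k\le n}\zeta(Y_{k-1},Y_k)=o(\sqrt n)$ in $L^2$. This justifies the formula for $\Sigma$ given after Assumption B.

The next lemma gives a martingale approximation at each scale, with almost sure control of all scales together.

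\begin{lem}\label{l:corr}
Let $\zeta\in L^2$ be real and antisymmetric. For $m=1,2,4,\dots$ there are $u_m\in L^2(\pi)$ such that, with $\zeta_m=\zeta-\nabla u_m$, almost surely as $m\to\infty$,
\begin{gather}
\max_{|k|\le m}|u_m(Y_k)|+\sum_{|k|\le m}|\bar\zeta_m(Y_k)|=o(\sqrt m),\label{e:c1}\\
\limsup\frac1m\sum_{|k|\le m}\Big(\zeta_m(Y_{k-1},Y_k)^2+\overline{\zeta_m^2}(Y_{k-1})\Big)\le4\|\zeta\|^2.\label{e:c2}
\end{gather}
\end{lem}

\begin{proof}
Let $w=1+\overline{\zeta^2}\in L^1(\pi)$. The operator $\mathcal L=w^{-1}(I-Q)$ is bounded, self-adjoint and non-negative on $L^2(w\pi)$, and $f=\bar\zeta/w$ belongs to this space. Define
\[
u=u_m=-(m^{-1}+\mathcal L)^{-1}f,\qquad a_m=m^{-1}\int wu_m^2\,d\pi .
\]
Then $\bar\zeta_m=\bar\zeta+(I-Q)u=-wu/m$.

By antisymmetry, $\langle f,g\rangle_{w\pi}=-\frac12\E[\zeta\nabla g]$, and $\|\nabla g\|^2=2\langle g,\mathcal Lg\rangle_{w\pi}$. Hence $\langle f,g\rangle_{w\pi}^2\le\frac12\|\zeta\|^2\langle g,\mathcal Lg\rangle_{w\pi}$. So the spectral measure $\varrho$ of $f$ satisfies $\int s^{-1}\varrho(ds)\le\|\zeta\|^2/2$. Summing over dyadic $m$,
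\begin{equation}\label{e:sum}
\sum_ma_m=\int\sum_m\frac{m}{(1+ms)^2}\,\varrho(ds)\le C\|\zeta\|^2 .
\end{equation}

Next we prove that
\begin{equation}\label{e:cacc}
\E\big[(u(Y_0)^2+u(Y_1)^2)\big((\nabla u)^2+\zeta_m^2\big)\big]\le Cma_m .
\end{equation}
Let $v=(u\wedge N)\vee(-N)$ and $S(x,y)=v(x)^2+v(x)v(y)+v(y)^2$, so that $\nabla(v^3)=S\nabla v$. We have
\[
\E[\zeta_m\nabla(v^3)]=-2\int\bar\zeta_mv^3d\pi=\frac2m\int wuv^3d\pi\ge0 .
\]
Since $\nabla u\nabla v\ge(\nabla v)^2$, this gives $\E[S(\nabla v)^2]\le\E[S\zeta\nabla v]$. By the Cauchy--Schwarz inequality,
\[
\E[S(\nabla v)^2]\le\E[S\zeta^2]\le3\int\overline{\zeta^2}\,u^2d\pi\le3ma_m .
\]
This is where the weight $w$ is used. As $2S\ge v(x)^2+v(y)^2$, Fatou's lemma gives the part of \eqref{e:cacc} involving $\nabla u$. The other part follows from $\zeta_m^2\le2\zeta^2+2(\nabla u)^2$.

In the rest of the proof we use the following consequence of \eqref{e:sum}. If $\E|Z_m|\le Cma_m$ or $\E Z_m^2\le Cm^2a_m$, then $Z_m=o(m)$ a.s.

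By \eqref{e:cacc}, $\|\nabla(u^2)\|^2\le Cma_m$. Lemma \ref{l:LZ} gives
\[
\E\max_{|k|\le m}|u(Y_k)^2-u(Y_{-m})^2|^2\le Cm^2a_m .
\]
Also $\E[u(Y_{-m})^2]\le ma_m$. Thus $\max_{|k|\le m}u(Y_k)^2=o(m)$ a.s. Since $|\bar\zeta_m|=w|u|/m$, the ergodic theorem for $w$ completes the proof of \eqref{e:c1}.

For \eqref{e:c2}, note that $\zeta_m^2\le\zeta^2-2\zeta_m\nabla u$. By the ergodic theorem, it suffices to show that the sums of $\zeta_m\nabla u$ and of $\overline{\zeta_m\nabla u}$ over $|k|\le m$ are $o(m)$. Let
\[
\beta(x,y)=u(x)\zeta_m(x,y),\qquad\alpha(x,y)=(u(x)+u(y))\zeta_m(x,y).
\]
Then $\alpha$ is antisymmetric and $\|\alpha\|^2+\|\beta\|^2\le Cma_m$. Also $\bar\beta=-wu^2/m$ has $L^1$ norm $a_m$. We have
\[
(\zeta_m\nabla u)(x,y)=-\beta(x,y)-\beta(y,x),\qquad\overline{\zeta_m\nabla u}=\bar\alpha-2\bar\beta .
\]
The sums of $\bar\beta$ have $L^1$ norm at most $Cma_m$. The sums of $\beta(Y_{k-1},Y_k)-\bar\beta(Y_{k-1})$ and of $\beta(Y_k,Y_{k-1})-\bar\beta(Y_k)$ have orthogonal terms, so their second moments are at most $Cm^2a_m$. The same bound holds for the sum of $\bar\alpha$, by Lemma \ref{l:LZ}. Hence all these sums are $o(m)$ a.s.
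\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BA}]
For a real $L^2$-martingale $N$ with $N_0=0$, let $\mathcal V_n(N)$ be the sum of its optional and predictable quadratic variations. Since $e^{x-x^2/2}\le1+x+x^2/2$, the process $\exp(aN_n-a^2\mathcal V_n(N)/2)$ is a supermartingale; this observation is from \cite{BT}. Hence
\begin{equation}\label{e:BT}
\P_0\big(|N_n|\ge x\text{ and }\mathcal V_n(N)\le y\text{ for some }n\big)\le2e^{-x^2/(2y)} .
\end{equation}
Let $\zeta$ be real and antisymmetric, and let $m$ be dyadic. In the notation of Lemma \ref{l:corr},
\begin{equation}\label{e:dec}
\sum_{k=1}^n\zeta(Y_{k-1},Y_k)=N^m_n+u_m(Y_n)-u_m(Y_0)+\sum_{k=1}^n\bar\zeta_m(Y_{k-1}),
\end{equation}
where $N^m$ is the martingale with increments $\zeta_m(Y_{k-1},Y_k)-\bar\zeta_m(Y_{k-1})$. The increments of $\mathcal V(N^m)$ are at most $3(\zeta_m^2+\overline{\zeta_m^2})$.

\emph{Proof of (A1).} Let $M_n=\sum_{k<n}D\circ\theta^k$. Apply the ergodic theorem to $\E[DD^{\mathsf T}|\F_0]$ and to $\E[|D|^2\1_{\{|D|>a\}}|\F_0]$, $a\in\N$. It shows that, for a.e.\ $\omega$, the hypotheses of the martingale functional central limit theorem \cite{HH} hold under $\P_0$. So $M$ satisfies (A1).

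Write a coordinate of $\zeta$ as $\nabla g+\zeta'$ with $\|\zeta'\|<\eps$. We have $\max_{n\le m}|g(Y_n)|=o(\sqrt m)$ a.s., because $g\in L^2(\pi)$. Apply \eqref{e:dec}, Lemma \ref{l:corr} and \eqref{e:BT} to $\zeta'$. For this coordinate and every $a>0$, we get a.s.
\[
\limsup_{m\to\infty}\P_0\Big(\max_{n\le m}|X_n-M_n|>a\sqrt m\Big)\le2e^{-ca^2/\eps^2},
\]
with an absolute constant $c>0$. Letting $\eps\to0$ proves (A1).

\emph{Proof of (A2).} Use \eqref{e:dec} for each coordinate of $\zeta$. Let $\Delta^m_i$ be the increment from $i-1$ to $i$ of the corresponding coordinate of $M+N^m$. Let $K$ be the supremum, over dyadic $m$ and over coordinates, of
\[
\frac1{\sqrt m}\Big(\max_{-m\le i\le0}|u_m(Y_i)|+\sum_{-m\le i<0}|\bar\zeta_m(Y_i)|\Big)+\frac1m\sum_{-m<i\le0}\Big((\Delta_i^m)^2+\E[(\Delta^m_i)^2|\F_{i-1}]\Big).
\]
Then $K$ is $\F_0$-measurable, and it is a.s.\ finite by Lemma \ref{l:corr} and the ergodic theorem. Put $G_k=\{K\le k\}$.

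If $n\le m$ is a $G_k$-time, the window $[n-m,n]$ contains $[0,n]$. Therefore, in each coordinate,
\[
|X_n-M_n-N^m_n|\le2k\sqrt m,\qquad\mathcal V_n(M+N^m)\le km .
\]
By \eqref{e:BT}, the probability in (A2) is at most $C_ke^{-c_k\lambda^2}$ for dyadic $m$, and hence for all $m$ after changing the constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:escape}]
We first show that, for $N\ge r^2$, the set $\{X_0,\dots,X_N\}$ can be covered by $\mathcal N$ balls of radius $r$, chosen $\F_N$-measurably, with $\E\mathcal N\le CN/r^2$.

Let $b(Y_0)=\E[X_1|Y_0]$. As in \eqref{e:LZ}, $2X_n=M_n-\hat M_n+b(Y_0)-b(Y_n)$, where $M$ and $\hat M$ have stationary forward and backward $L^2$-martingale differences. Cut $[0,N]$ at the successive times at which $M$ has moved by more than $r/4$. Do the same for $\hat M$, read backward from $N$. Also isolate the times with $|b(Y_n)|>r/4$. By orthogonality and Chebyshev's inequality, the expected number of pieces is at most $CN/r^2$. On each piece, $X$ varies by at most $r$.

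Choose $\gamma<d/2-1$ with $2a\gamma>1$. By Remark \ref{r:rev} and Theorem \ref{t:BA}, Lemma \ref{l:hit} applies with this $\gamma$; let $\Gamma$ be its event. The sequences $(Y_n,X_n)_{n\in\Z}$ and $(Y_{-n},X_{-n})_{n\in\Z}$ have the same law. Let $\hat\Gamma$ be the event that the reversed sequence satisfies the condition defining $\Gamma$. By reversal and stationarity,
\[
\P\Big(\hat\Gamma,\ \min_{N\le n\le2N}|X_n|\le r\Big)=\P\Big(2N\text{ is a $\Gamma$-time},\ \min_{0\le n\le N}|X_{2N}-X_n|\le r\Big).
\]
Condition on $\F_N$ and apply \eqref{e:hit} to each of the $\mathcal N$ balls, with radius $2r$. The right side is at most $C(r^2/N)^\gamma$.

For $N=2^j$ and $r^2=\lceil Nj^{-2a}\rceil$, these bounds are summable. Thus $|X_n|\ge c\sqrt n(\log n)^{-a}$ eventually, a.s.\ on $\hat\Gamma$. Since $\P(\hat\Gamma)>1-\eps$, and $\eps>0$ and $a>1/(d-2)$ are arbitrary, the theorem follows.
\end{proof}

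\section{Examples}

\subsection{Martingales and additive functionals}
Corollary \ref{c:CT} holds for every $L^2$-martingale with stationary ergodic increments and positive definite covariance. This includes random walks in uniformly elliptic balanced ergodic environments, through the invariant measure of \cite{La}.

Let $Y$ be a stationary ergodic reversible chain, and let $X_n=\sum_{k<n}f(Y_k)$ with $f\in L^2(\pi;\R^d)$. Assume the Kipnis--Varadhan condition $|\int fg\,d\pi|\le C\|\nabla g\|$ for all $g\in L^2(\pi)$. By the Riesz theorem, $f=\bar\zeta$ for some $\zeta$ with coordinates in $\mathcal G$. So Assumption B holds with $D=\bar\zeta(Y_0)-\zeta(Y_0,Y_1)$, whenever the asymptotic covariance is positive definite.

The tagged particle in the equilibrium symmetric simple exclusion process on $\Z^d$, $d\ge2$, with density in $(0,1)$, is a non-degenerate reversible walk \cite{KV}. Theorem \ref{t:main} applies to it, and so does Theorem \ref{t:escape} when $d\ge3$.

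\subsection{Random conductance model}
Let $\eta_{xy}=\eta_{yx}\ge0$, $x\ne y\in\Z^d$, be stationary and ergodic under translations, with
\begin{equation}\label{e:mom}
\mathbf E\sum_x\eta_{0x}|x|^2<\infty .
\end{equation}
Suppose that the edges of positive conductance a.s.\ form exactly one infinite cluster $\mathcal I$. Let $X$ be the variable speed random walk on $\mathcal I$, which jumps from $x$ to $y$ at rate $\eta_{xy}$. Let $\Sigma$ be its annealed asymptotic covariance when started at $0$, given $0\in\mathcal I$.

\begin{prop}\label{p:rcm}
Suppose that $\Sigma$ is positive definite. For almost every environment and every starting point in $\mathcal I$, the conclusions of Theorem \ref{t:main} and Corollary \ref{c:CT} hold, and so does that of Theorem \ref{t:escape} if $d\ge3$. The same is true for the constant speed and discrete time walks, with their own covariances.
\end{prop}

\begin{proof}
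Under $\mathbf P(\,\cdot\,|\,0\in\mathcal I)$, the environment seen from the walker is stationary, reversible and ergodic, and $X_1\in L^2$; see \cite{DFGW,Bi}. Its time-one map is ergodic because its generator is self-adjoint. So $X$ is a non-degenerate reversible walk, with $Y_n$ the environment seen at time $n$. The conclusions hold almost surely under the annealed law, and hence under the quenched law for almost every environment. Translation invariance gives all starting points.

For the other two walks, weight the law of the environment by $\sum_x\eta_{0x}$. Their covariances are positive multiples of $\Sigma$.
\end{proof}

For nearest neighbor conductances, \eqref{e:mom} says only that the mean is finite. The matrix $\Sigma$ is then positive definite if $1/\eta_{0x}$ is integrable for $|x|=1$ \cite{Bi}. It is also positive definite if $d\ge2$ and the conductances are i.i.d.\ with $\mathbf P(\eta_{0x}>0)>p_c$ \cite{ABDH}. Thus Proposition \ref{p:rcm} identifies the constants in the transient and truncated laws of \cite{CKL} for supercritical percolation. It also covers the conductances of \cite{BBHK}, for which the heat kernel upper bound fails, and ergodic environments with arbitrarily slow mixing.

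\end{document}
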